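\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\step}[1]{\medskip\noindent{\it #1.}\ }

\begin{document}

\begin{center}
{\LARGE\bf The $q$-Deformed $gl(n)$ Calogero-Gaudin System\\[2mm] in Arbitrary Representations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
The co-algebra solution of the spin 1/2 Calogero-Gaudin system is extended to $U_q(gl_n)$, with an arbitrary finite-dimensional irreducible representation at each site. The coproducts of the Casimir operators are supplemented by explicit positive operators, and the enlarged family is proved to have simple joint spectrum for every real $q>0$, $q\neq1$. Its eigenvalues are exactly those for which a certain $q$-difference equation has a full set of polynomial solutions. They are labelled by Littlewood-Richardson tableaux, which give their leading behaviour at large $q$.
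\end{abstract}

\centerline{{\it Running Title}: $q$-Deformed $gl(n)$ CG System}
\medskip
\centerline{P.A.C.S.: 03.65 Fd, 02.20 Uw, 02.30 Ik}

\section{Introduction}

The successive coproducts of a Casimir operator commute with one another, and this fact produces integrable systems with any number of sites \cite{BR}. Musso and Ragnisco used it to solve the Calogero-Gaudin system and its $q$-deformation, first in an infinite-dimensional representation of $sl(2)$ \cite{MR0} and then for spin 1/2 \cite{MR}. Later work treated $U_q(osp(1|2))$ \cite{MPRS} and the thermodynamics of the deformed magnet \cite{MaRe}, again in rank one. The paper \cite{MR} closes by pointing out that higher rank is a different matter, because completeness then depends on the representation. Here we settle this problem for $U_q(gl_n)$. We give one family of commuting observables which is complete for all finite-dimensional irreducible representations at the sites and for every real $q>0$, $q\ne1$. We also characterize its spectrum and assign quantum numbers to its eigenstates.

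\noindent
At $q=1$ the analogous results are known \cite{CFR,MTV,HKRW}, but perturbing around that point could at best give completeness outside an unknown set of exceptional values of $q$. The commutativity of our operators is no surprise either: they are coefficients of transfer matrices of the kind found in quantum group invariant closed chains \cite{KZ} and in braided Yangians \cite{GSS} (see also \cite{IK}). The closest completeness results we know describe the XXX and XXZ Bethe algebras, on tensor products of \emph{vector} representations, by discrete Wronskians \cite{MTV2,RTV}. To our knowledge, the simplicity of the spectrum for arbitrary representations and all real $q$, its characterization and its labelling are new. From \cite{MTV,MTV2} we borrow the idea of identifying a Bethe algebra with functions on a Schubert cell, using a module over symmetric polynomials. Polynomial solutions are built from one-row operators, as is done at $q=1$ in \cite{KP}. The labelling is a quantum counterpart of Speyer's theorem on determinantal curves and hives \cite{Sp}, and is close in spirit to \cite{Pu}. A related classical integrable system appears in \cite{KO}.

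\noindent
Section 2 recalls the known cases and locates the difficulty. In Section 3 we define the observables, state the results, and derive the commutativity and the difference equation. Section 4 contains some remarks and open problems. The longer proofs are in Appendix A, and Appendix B works out the coupling of two octets.

\section{The spin 1/2 case and the undeformed case}

The commuting observables of \cite{MR} are
\begin{equation}
\{\Delta^{(N)}(\sigma^3),\ C_z^{(2)},\dots,C_z^{(N)}\},\label{old}
\end{equation}
where $C_z^{(m)}$ is the $m$-th coproduct of the Casimir of $U_q(sl(2))$, $q=e^z$, and $C_z^{(N)}$ is the Hamiltonian. The eigenstates are built by adding one site at a time. They carry integers $i_2,\dots,i_N$, and the eigenvalue of $C_z^{(m)}$ is
\begin{equation}
2\left(\frac{\sinh[z(2i_m-m-1)/2]}{\sinh z}\right)^2.\label{oldeig}
\end{equation}
The family (\ref{old}) is complete because adding a site never produces the same spin twice.

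For $gl_n$, let $V_\lambda$ be the irreducible module whose highest weight is the partition $\lambda=(\lambda_1,\dots,\lambda_n)$. If the sites already coupled form $V_\lambda$ and the next site carries $V_\mu$, then
\[
V_\lambda\otimes V_\mu=\bigoplus_\nu E^\nu_{\lambda\mu}\otimes V_\nu,\qquad E^\nu_{\lambda\mu}=\Hom(V_\nu,V_\lambda\otimes V_\mu),
\]
where $\Hom$ denotes intertwiners. The Casimirs detect $\lambda,\mu,\nu$ but are scalar on $E^\nu_{\lambda\mu}$, whose dimension is unbounded when $n\ge3$. By the Littlewood-Richardson rule, in the form given in \cite{St}, this dimension is the number of semistandard tableaux $T$ of shape $\mu$ and weight $\nu-\lambda$ such that, for every $b\geq1$,
\begin{equation}
\lambda+(\mbox{weight of the columns } b,b+1,\dots \mbox{ of } T)\quad\mbox{is a partition.}\label{LR}
\end{equation}
We call these LR tableaux.

At $q=1$ the missing labels are supplied by the quantized bending flows \cite{FM,CFR}, which are coproducts of the two-site Gaudin algebra. That algebra has simple spectrum on $E^\nu_{\lambda\mu}$ by \cite{MTV}; see \cite{HKRW} for other Lie algebras and \cite{CPV} for a detailed study of $su(3)$. We need a substitute for it when $q\neq1$.

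\section{Quantum deformed case}

Let $q>0$, $q\ne1$, $p=q^2$ and $U=U_q(gl_n)$, with the coproduct of \cite{MR} for each simple root. The modules $V_\lambda$ are Hilbert spaces, with raising and lowering generators adjoint to each other. Any other finite-dimensional irreducible module differs from some $V_\lambda$ by a one-dimensional factor, which only rescales the operators below.

We write $V=V_{(1)}$, and $\Lambda^k,S^k\subset V^{\otimes k}$ for its $q$-exterior and $q$-symmetric powers. We put $\delta=(n-1,\dots,1,0)$ and $p^{\lambda+\delta}=(p^{\lambda_1+n-1},\dots,p^{\lambda_n})$. Schur polynomials are denoted by $\chi_\kappa$ and elementary symmetric ones by $e_j$. The content $\ct(\square)$ of a box is its column index minus its row index. We use the following standard facts \cite{KS,LeRa}.

\begin{itemize}
\item[(a)] The $R$-matrix gives invertible intertwiners $c_{A,B}:A\otimes B\to B\otimes A$. They are natural in $A$ and $B$, are multiplicative under tensor products in each argument, and satisfy $c_{A,B}^\dagger=c_{B,A}$. The operator $g=c_{V,V}$ equals $q$ on $S^2$ and $-q^{-1}$ on $\Lambda^2$. We write $g_i$ when it acts on the factors $i,i+1$.
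\item[(b)] Put $m_{A,B}=c_{B,A}c_{A,B}$. On the component $V_{\lambda+\square}$, both $m_{V,V_\lambda}$ and $m_{V_\lambda,V}$ equal $p^{\ct(\square)}$.
\item[(c)] There is a positive group-like element $D$, with eigenvalues $1,p,\dots,p^{n-1}$ on $V$, such that the partial trace $\tr_A(f)=\mathrm{Tr}_A((D\otimes1)f)$ sends intertwiners of $A\otimes H$ to intertwiners of $H$. For $A=V_\kappa$, the Casimir $\tr_A(m_{A,H})$ acts on $V_\xi\subset H$ as $\chi_\kappa(p^{\xi+\delta})$.
\end{itemize}

We denote by $C_k$ the Casimir obtained from $A=\Lambda^k$. The Hamiltonian of the $N$-site system is $\Delta^{(N)}(C_1)$.

On $V^{\otimes k}\otimes X'$ define
\[
y_k=1\otimes m_{V,X'},\qquad y_i=g_i\,y_{i+1}\,g_i\quad(i<k).
\]
Thus $y_i$ is the double braiding of the $i$-th factor with everything on its right. The $y_i$ are positive and commute, and $g_i$ commutes with $y_j$ for $j\neq i,i+1$. By (b), if $X'=V_\mu$, a symmetric polynomial in the $y_i$ acts on each component $V_\kappa$ by its value at the numbers $p^{\ct(\square)}$, $\square\in\kappa/\mu$. In particular it preserves $\Lambda^k\otimes X'$ and $S^k\otimes X'$.

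The two-site observables on $X\otimes X'$ are
\begin{equation}
\Theta_{kj}=\tr_{\Lambda^k}\Big[(c_{X,\Lambda^k}\otimes1)\,\big(1\otimes e_j(y_1,\dots,y_k)\big)\,(c_{\Lambda^k,X}\otimes1)\Big],\quad 0\le j\le k\le n.\label{Theta}
\end{equation}
They are given by elements of $U\otimes U$ which do not depend on $X$ and $X'$. By (a) and (c) they are positive self-adjoint operators and commute with $\Delta(U)$, so they act on $E^\nu_{\lambda\mu}$.

The operators on the boundary of the triangle $0\le j\le k\le n$ are Casimirs. Indeed $y_1\cdots y_k=p^{-k(k-1)/2}m_{\Lambda^k,X'}$ on $\Lambda^k\otimes X'$, and $\Lambda^n$ is one-dimensional. Their values on $E^\nu_{\lambda\mu}$ are therefore
\begin{equation}
\begin{gathered}
\theta_{k0}=e_k(p^{\lambda+\delta}),\qquad \theta_{kk}=p^{-k(k-1)/2}e_k(p^{\nu+\delta}),\\
\theta_{nj}=p^{|\lambda+\delta|}\,e_j(p^{\mu_1},p^{\mu_2-1},\dots,p^{\mu_n-n+1}).
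\end{gathered}\label{bdry}
\end{equation}
The $(n-1)(n-2)/2$ interior operators provide the missing labels. Our claims, for any $\lambda,\mu,\nu$ with $|\nu|=|\lambda|+|\mu|$, are the following.

\medskip\noindent
{\bf (I)} {\it The operators $\Theta_{kj}$ commute, and their joint spectrum on $E^\nu_{\lambda\mu}$ is simple.}

\medskip\noindent
{\bf (II)} {\it An array of numbers $\theta=(\theta_{kj})$ with the boundary values (\ref{bdry}) is a joint eigenvalue on $E^\nu_{\lambda\mu}$ if and only if the equation
\begin{equation}
\sum_{k=0}^n(-1)^k\,\tau_k(v)\,f(p^{-k}v)=0,\label{diff}
\end{equation}
with
\begin{equation}
\tau_k(v)=\frac{\sum_{j=0}^k(-v)^j\,\theta_{kj}}{\prod_{i=0}^{k-1}(1-p^{-i}v)},\label{tau}
\end{equation}
has $n$ linearly independent polynomial solutions.}

\medskip\noindent
{\bf (III)} {\it For $q>1$ the joint eigenvalues form continuous branches $\theta(T)$, one for each LR tableau $T$. If $T^k_a$ is the number of entries $\le k$ in row $a$ of $T$, then as $p\to\infty$}
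\begin{equation}
\theta_{kj}(T)=p^{\,\sum_{i\le k}(\lambda_i+n-i)+\sum_{a\le j}(T^k_a-a+1)}\,\big(1+O(p^{-1})\big).\label{asym}
\end{equation}

\noindent
Up to a shift independent of $T$, the exponents in (\ref{asym}) form the hive of $T$ \cite{KT}.

These claims give the solution of the $N$-site problem on $V_{\mu(1)}\otimes\cdots\otimes V_{\mu(N)}$. Let
\[
\Theta^{(m)}_{kj}=(\Delta^{(m-1)}\otimes id)(\Theta_{kj}),\qquad m=2,\dots,N,
\]
act on the first $m$ sites, and let $C_{k}^{[r]}$ be the Casimirs of $U_q(gl_r)\subset U$. In place of (\ref{old}) we take
\begin{equation}
\big\{\Delta^{(N)}(C^{[r]}_k)\ \ (1\le k\le r<n),\quad \Theta^{(2)}_{kj},\dots,\Theta^{(N)}_{kj}\big\}.\label{family}
\end{equation}
This family contains the Hamiltonian, which is $\Theta^{(N)}_{11}$. It is commutative, because $\Theta^{(m)}_{kj}$ commutes with $\Delta^{(m)}(U)$, while $\Theta^{(m')}_{kj}$ with $m'>m$ and $\Delta^{(N)}(U)$ involve the first $m$ sites only through $\Delta^{(m)}(U)$.

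Put $\nu(1)=\mu(1)$. For each $m\geq2$ choose $\nu(m)$ and a joint eigenvalue $\theta(m)$ on $E^{\nu(m)}_{\nu(m-1)\mu(m)}$, and let $\psi_{\theta(m)}$ be the corresponding intertwiner. By (I) it is unique up to a factor. It spans the image of the projector
\[
\prod_{\theta'\ne\theta}\frac{\Theta_{kj}-\theta'_{kj}}{\theta_{kj}-\theta'_{kj}},\qquad\theta=\theta(m),
\]
where, for each other eigenvalue $\theta'$, the pair $(k,j)$ is any one at which $\theta'$ differs from $\theta$. The eigenstates are generated recursively:
\begin{equation}
\phi=\Psi_N|\Gamma\rangle,\qquad \Psi_m=(\Psi_{m-1}\otimes1)\,\psi_{\theta(m)},\qquad\Psi_1=id,\label{states}
\end{equation}
with $|\Gamma\rangle$ a Gelfand-Tsetlin vector of $V_{\nu(N)}$. By naturality $\Theta^{(m)}_{kj}\phi=\theta_{kj}(m)\phi$, and the energy is $\sum_ip^{\nu_i(N)+n-i}$. The $C_k^{[r]}$ separate the vectors $|\Gamma\rangle$. Hence {\it the states (\ref{states}) form an orthogonal basis, and no two of them have the same eigenvalues under (\ref{family}).}

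For $n=2$ there are no interior operators. For spin 1/2 one has $\nu(m)=(m-i_m,i_m)$ and $\theta_{11}(m)=2q^{m+1}\cosh[z(m-2i_m+1)]$, which is an affine function of (\ref{oldeig}).

We now prove commutativity and the ``only if'' part of (II). The rest is proved in Appendix A.

\step{Transfer matrices}
For intertwiners $\varphi:A\otimes H\to H\otimes A$ and $\varphi':B\otimes H\to H\otimes B$ put
\[
\varphi*\varphi'=(\varphi\otimes1)(1\otimes\varphi'),\qquad \cl(\varphi)=\tr_A(c_{H,A}\,\varphi).
\]
By naturality, $\cl(\varphi)$ is unchanged when $\varphi$ is conjugated by an isomorphism of $A$. It is also additive when $\varphi$ preserves a submodule of $A$. Moreover $c_{H,A\otimes B}=(1\otimes c_{H,B})(c_{H,A}\otimes1)$, so tracing first over $A$ gives
\[
\cl(\varphi*\varphi')=\tr_B\big[c_{H,B}(\cl(\varphi)\otimes1)\varphi'\big]=\cl(\varphi)\,\cl(\varphi').
\]
Thus $\cl$ behaves like the trace of a periodic chain.

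To a site $X$ with parameter $w$ attach
\[
R_X(v;w)=\frac{w\,c_{X,V}^{-1}-v\,c_{V,X}}{w-v}:\ V\otimes X\to X\otimes V.
\]
For $H=X_1\otimes\cdots\otimes X_r$ let $M(v)=R_{X_r}\cdots R_{X_1}:V\otimes H\to H\otimes V$. With $a=c_{X,V}^{-1}$ and $b=c_{V,X}$, naturality shows that $g$ commutes with $a*a$ and $b*b$, and that
\begin{equation}
g\,(b*a)=(a*b)\,g.\label{ab}
\end{equation}
Using $g-g^{-1}=q-q^{-1}$ we obtain, site by site,
\begin{equation}
\check g(u,v)\;M(u)*M(v)=M(v)*M(u)\;\check g(u,v),\qquad \check g(u,v)=ug-vg^{-1}.\label{RLL}
\end{equation}
Since $R_V(v;w)$ is proportional to $\check g(v,w)$, this includes the Yang-Baxter equation for $\check g$.

The operator $\check g(u,pu)$ is a multiple of the projector on $\Lambda^2$. Hence
\[
M^{[k]}(v)=M(p^{1-k}v)*\cdots*M(p^{-1}v)*M(v)
\]
preserves each subspace $\ker(g_i-q)$ of $V^{\otimes k}$. So it restricts to their intersection $S^k$, and descends to the quotient by their sum, which is $\Lambda^k$. Define
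\[
t_k(v)=\cl\big(M^{[k]}(v)|_{\Lambda^k}\big),\qquad h_k(v)=\cl\big(M^{[k]}(v)|_{S^k}\big).
\]
By (\ref{RLL}), a product of $kk'$ factors $\check g$ intertwines $M^{[k]}(u)*M^{[k']}(v)$ with $M^{[k']}(v)*M^{[k]}(u)$. This product is invertible for generic $u/v$. By the Yang-Baxter equation it carries the subspaces $\ker(g_i-q)$ of each group of factors to the corresponding ones. It therefore induces an isomorphism $\Lambda^k\otimes\Lambda^{k'}\to\Lambda^{k'}\otimes\Lambda^k$, and $[t_k(u),t_{k'}(v)]=0$.

For a single site, writing $R_X^{[k]}$ for $M^{[k]}$, we have
\begin{equation}
c_{X,V^{\otimes k}}\,R_X^{[k]}(v;w)=\frac{\prod_{i=1}^k(w-u\,y_i)}{\prod_{i=0}^{k-1}(w-p^{-i}v)},\qquad
u=\begin{cases}v&\mbox{on }\Lambda^k,\\ p^{1-k}v&\mbox{on }S^k.\end{cases}\label{fusion}
\end{equation}
To see this, expand the numerator of $R^{[k]}_X$ in $*$-products of $a$'s and $b$'s. By (\ref{ab}), a term with $j$ factors $b$ is conjugate, by a product of $g_i$'s, to the term with $b$ in the last $j$ places. The map $c_{X,V^{\otimes k}}$ turns the latter into $m_j=1\otimes m_{V^{\otimes j},X}$. Let $\Pi$ be the orthogonal projector on $\Lambda^k$ or $S^k$, so that $g_i\Pi=\Pi g_i=\zeta\Pi$ with $\zeta=-q^{-1}$ or $q$. The numerator of the left side of (\ref{fusion}) is then
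\[
\sum_j(-1)^jw^{k-j}\,e_j(p^{1-k}v,\dots,v)\ \Pi m_j\Pi .
\]
On the other hand $y_i=g_iy_{i+1}g_i$, and $y_{k-j+1}\cdots y_k$ is $m_j$ times a product of $j(j-1)$ factors $g_i$. Hence $\Pi\, e_j(y)\,\Pi=e_j(1,\zeta^2,\dots,\zeta^{2k-2})\,\Pi m_j\Pi$, which proves (\ref{fusion}).

Take two sites $X,X'$ with parameters $0,1$. Then $R_X=c_{V,X}$, and (\ref{fusion}) shows that $t_k(v)$ is given by (\ref{tau}) with $\Theta_{kj}$ in place of $\theta_{kj}$. So the $\Theta_{kj}$ commute.

\step{Polynomial solutions}
From now on we use the longer chain
\begin{equation}
H=V^{\otimes l}\otimes V_\mu,\qquad l=|\lambda|,\qquad\mbox{with parameters } w_1,\dots,w_l,1.\label{chain}
\end{equation}
At $w=0$ it is the two-site chain with $X=V^{\otimes l}\supset V_\lambda$. We show that, for any $w$ and any joint eigenvalue $\tau_k(v)$ of the $t_k(v)$, equation (\ref{diff}) has $n$ independent polynomial solutions.

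For $s\ge1$ the Koszul complex $0\to S^s\to S^{s-1}\otimes\Lambda^1\to\cdots\to\Lambda^s\to0$ is exact \cite{HL}. Its maps are induced by the identity of $V^{\otimes s}$, so they commute with $M^{[s]}(v)$. Applying $\cl$, as in the proof of the MacMahon identity in \cite{HL}, gives
\begin{equation}
\sum_k(-1)^k\,h_{s-k}(p^{-k}v)\,t_k(v)=0.\label{koszul}
\end{equation}

We next find how $h_s$ depends on $s$. Put $A=S^s$, $u=p^{1-s}v$, and $\Phi_\kappa(u;w)=\prod_{\square\in\kappa}(w-p^{\ct(\square)}u)$. For a site $V_\omega$, formula (\ref{fusion}) acts on $V_\kappa\subset A\otimes V_\omega$ as $\Phi_\kappa/(\Phi_\omega\Phi_{(s)})$.

Embed $V_\omega$ in $V^{\otimes|\omega|}$, and let $\bar y_i$ be the double braiding of the $i$-th factor of $V^{\otimes|\omega|}$ with everything on its left, including $A$. By (b), $\Phi_\kappa/\Phi_{(s)}$ is the value of $\prod_i(w-u\bar y_i)$ on $V_\kappa$. A product of $j$ distinct $\bar y_i$ equals $m_{A,V^{\otimes j}}\otimes1$ multiplied on both sides by products of $g_i$'s. It follows that $\Phi_\omega R^{[s]}_{V_\omega}|_A$ is a finite sum of terms
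\begin{equation}
u^j\,(\beta\otimes1_A)\,(1_Q\otimes c_{Q',A}^{-1})\,(c_{A,Q}\otimes1_{Q'})\,(1_A\otimes\alpha),\qquad Q=V^{\otimes j}.\label{type}
\end{equation}
Here the module $Q'$ and the intertwiners $\alpha$ (from the site to $Q\otimes Q'$) and $\beta$ (back to the site) depend neither on $s$ nor on $u$.

Composing terms (\ref{type}) along the chain gives terms of the same form, because by naturality
\begin{equation}
(1\otimes c_{A,Q})(c_{Q',A}^{-1}\otimes1)=(c_{Q',Q}^{-1}\otimes1)(1\otimes c_{Q',A}^{-1})(c_{A,Q}\otimes1)(1\otimes c_{Q',Q})\label{swap}
\end{equation}
for any $Q,Q'$. The image of (\ref{type}) under $\cl$ is $u^j\beta\,(\tr_A(m_{A,Q})\otimes1)\,\alpha$. On $V_\xi\subset Q$, fact (c) and Weyl's character formula give
\[
u^j\chi_{(s)}(p^{\xi+\delta})=\chi_{(s)}(p^\delta)\,\frac{\chi_\xi(p^nv,\,p^{n-2}u,\dots,pu,\,u)}{\chi_\xi(p^\delta)},
\]
where
\[
\chi_{(s)}(p^\delta)=\prod_{i=1}^{n-1}\frac{u-p^{i+1}v}{u\,(1-p^i)} .
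\]
Hence there is an operator-valued polynomial $G(u,v)$, independent of $s$ and divisible by $\prod_{i=1}^{n-1}(u-p^{i+1}v)$, such that
\[
G(u,p^{s-1}u)=u^{n-1}\Phi_\mu(u;1)\prod_{a=1}^l(w_a-u)\ h_s(p^{s-1}u),\qquad s\ge0.
\]
The left side vanishes for $s=-1,\dots,1-n$, and is a nonzero scalar for $s=0$ and generic $u$.

By (\ref{koszul}), $\sum_k(-1)^kG(u,p^{-k}v)\,t_k(v)$ vanishes on all the lines $v=p^{s-1}u$ with $s\geq n$, hence identically. Let $\psi$ be a joint eigenvector of norm one, and fix a generic $u$. The polynomials
\[
f_i(v)=\langle\psi|G(p^iu,v)|\psi\rangle,\qquad i=1,\dots,n,
\]
solve (\ref{diff}). They are independent, since the matrix $f_i(p^{j-1}u)$, $1\le i,j\le n$, is triangular with nonzero diagonal. Taking $w=0$ proves the ``only if'' part of (II).

\section{Concluding remarks}

The restriction to multiplicity free couplings, raised in \cite{MR}, is thus unnecessary for $U_q(gl_n)$. The energies and all the Casimirs keep closed-form eigenvalues. The interior eigenvalues, on the other hand, are in general irrational algebraic functions of $q$, as Appendix B shows. We determine them by the finite algebraic condition (II) and by the asymptotics (III), and not by a closed formula. The assumption $q>1$ in (III) costs little, since $q\to q^{-1}$ exchanges the two factors of the coproduct. For $q<1$ one may therefore use the operators built with $q^{-1}$ and with the two factors exchanged.

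The construction relies on the quadratic relation for $g$, so it does not cover the other simple Lie algebras. That relation also holds for $U_q(gl(m|n))$, which seems the natural next case. Roots of unity, where both positivity and semisimplicity fail, remain open.

\appendix
\section*{Appendix A}
\setcounter{section}{1}\setcounter{equation}{0}

The plan is to let the parameters in (\ref{chain}) vary, and to show that the transfer matrices generate the ring of functions on a variety which is smooth above $w=0$. If $\mu\not\subset\nu$, then $E^\nu_{\lambda\mu}=0$, and Step 1 shows that no array satisfies the condition in (II). After that step we assume $\mu\subset\nu$.

\step{1. The space of solutions}
By (\ref{fusion}), $t_k(v)$ is a polynomial in $v$ and $w$ divided by $\prod_{i<k}[(1-p^{-i}v)\prod_a(w_a-p^{-i}v)]$. The last one is the scalar
\begin{equation}
t_n(v)=p^{n(n-1)/2}\prod_{a=1}^l\frac{w_a-pv}{w_a-v}\ \prod_{i=1}^n\frac{1-p^{\mu_i-i+1}v}{1-p^{1-i}v}.\label{tn}
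\end{equation}
On $\Hom(V_\nu,H)$ we also have $t_k(\infty)=e_k(p^{\nu+\delta})$. Let $\tau_k$ be scalar functions with these three properties; the functions (\ref{tau}) with the boundary values (\ref{bdry}) have them for $w=0$. Suppose that (\ref{diff}) has an $n$-dimensional space $K$ of polynomial solutions.

The degree $d$ of a solution satisfies $\prod_i(1-p^{\nu_i+n-i-d})=0$. So the degrees occurring in $K$ are $\nu+\delta$. In the same way, for the functions (\ref{tau}), the orders of vanishing at $v=0$ are $\lambda+\delta$.

Define the \emph{lattice order} of $f\neq0$ as the largest $r\geq0$ such that $f(p^{-1})=\dots=f(p^{-r})=0$. If no $w_a$ is an integer power of $p$, then the lattice orders in $K$ are $\mu+\delta$. Indeed, let $f\in K$ have lattice order $r$. Multiply (\ref{diff}) by $\prod_{i=0}^{n-1}(1-p^{-i}v)$ and set $v=p^{n-1-r}$. A term with $k<n$ contains both $f(p^{n-1-r-k})$ and $\prod_{i=k}^{n-1}(1-p^{-i}v)$. The first factor vanishes if $k>n-1-r$, and the second vanishes otherwise. The term $k=n$ contains $f(p^{-r-1})\ne0$, so (\ref{tn}) forces $r=\mu_i+n-i$ for some $i$. Since $K$ has $n$ distinct lattice orders, all these values occur.

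Let $\Omega$ be the Schubert cell of $n$-dimensional spaces of polynomials with degrees $\nu+\delta$. It is an affine space, whose coordinates are the free coefficients of the monic reduced echelon basis. Let $Y\subset\Omega$ be the reduced closed subvariety where the lattice orders, in decreasing order, are at least $\mu+\delta$. The flags defined by degree and by lattice order are opposite, since both are spanned by the polynomials $\prod_{j=1}^r(1-p^jv)$. By Richardson's theorem on opposite Schubert varieties \cite{Ri}, $Y$ is empty unless $\mu\subset\nu$. In that case $Y$ is irreducible of dimension $|\nu|-|\mu|=l$, and it is smooth wherever the lattice orders are exactly $\mu+\delta$.

Finally, $K$ determines the equation. Let $f_1,\dots,f_n$ be a basis of $K$, and let $W_k(v)$ be the minor of the matrix $(f_i(p^{-j}v))_{j=0,\dots,n}$ obtained by omitting the column $j=k$. Cramer's rule gives
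\begin{equation}
\tau_k(v)=W_k(v)/W_0(v).\label{cramer}
\end{equation}
For the echelon basis, the leading coefficient of $W_0$ is a nonzero constant, namely a Vandermonde determinant times a power of $p$.

\step{2. Generic parameters}
For generic $w$ the $t_k(v)$ are diagonalizable, with simple joint spectrum, on $\Hom(V_\nu,H)$. To prove it, take $w_a=L^{2(l-a+1)}$ and $v_a=Lw_a$, and let $L\to\infty$. At $v=v_a$ the operators $R$ tend to $c_{X,V}^{-1}$ on the sites before $a$, and to $c_{V,X}$ on the others. By (\ref{swap}), $t_k(v_a)$ tends to the Casimir $C_k$ of the sites $a,\dots,l+1$. These Casimirs have simple joint spectrum, by Pieri's rule.

Hence some linear combination of the $t_k(v_a)$ has distinct eigenvalues for large $L$. Keeping those $v_a$ fixed, its discriminant is a nonzero rational function of $w$. We call $w$ \emph{generic} if this function is defined and nonzero at $w$, if $w_a/w_b\notin\{1,p,p^{-1}\}$ for $a\neq b$, and if no $w_a$ is zero or a power of $p$. Generic points are Zariski dense.

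\step{3. A module over symmetric polynomials}
Let $\Sym$ be the ring of symmetric polynomials in $w_1,\dots,w_l$. On rational functions of $w$ with values in $V^{\otimes l}$ define
\[
(\hat s_aF)(w)=\frac{\check g_a(w_{a+1},w_a)}{qw_{a+1}-q^{-1}w_a}\,F(\dots,w_{a+1},w_a,\dots).
\]
We have $\hat s_a^2=1$. By the Yang-Baxter equation the $\hat s_a$ define an action of the symmetric group which commutes with the $t_k(v)$. The Demazure-Lusztig operators
\[
\hat g_a=q+\frac{q^{-1}w_a-qw_{a+1}}{w_a-w_{a+1}}\,(\hat s_a-1)
\]
then satisfy the relations of the Hecke algebra \cite{Lu}. They preserve polynomials and their degree, because $\check g(w,w)=(q-q^{-1})w$ cancels the pole. They commute with $U$ and with $\Sym$.

The Hecke algebra is semisimple for $q>0$. So the space
\[
\mathcal W=\{F\in V^{\otimes l}[w]:\ \hat g_aF=qF\ \mbox{ for all }a\}
\]
is the image of its symmetrizing idempotent. It is a graded direct summand of $V^{\otimes l}[w]$, hence a free $\Sym$-module of finite rank. The same holds for each of its $U$-multiplicity spaces.

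The condition $\hat g_aF=qF$ means $\hat s_aF=F$. Above a generic $w$, an invariant function on the orbit of $w$ is freely determined by its value at $w$. So evaluation at $w$ identifies the fibre of $\mathcal W$ with $V^{\otimes l}$. By freeness, the fibre $\mathcal W_0$ at $w=0$ is also isomorphic to $V^{\otimes l}$ as a $U$-module. In particular it contains $V_\lambda$.

Put $\mathcal M=\Hom(V_\nu,\mathcal W\otimes V_\mu)$. It is a nonzero free $\Sym$-module, with generic fibre $\Hom(V_\nu,H)$. Let $\mathcal B$ be the commutative algebra of operators on $\mathcal M$ generated by the coefficients of the $t_k(v)$ expanded at $v=\infty$. The logarithm of (\ref{tn}) shows that $\mathcal B$ contains all the power sums of the $w_a$, so $\Sym\subset\mathcal B$.

Since $\mathcal B\subset\mathrm{End}_{\Sym}(\mathcal M)$, it is finite and torsion-free over $\Sym$. Hence every component of $\Spec\mathcal B$ has dimension $l$, and the points above generic $w$ are dense. By Step 2 a nilpotent element of $\mathcal B$ vanishes on all generic fibres, so $\mathcal B$ is reduced. The points of $\Spec\mathcal B$ are the joint eigenvalues on the fibres of $\mathcal M$.

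\step{4. The spectrum of $\mathcal B$ is $Y$}
Put $d_i=\nu_i+n-i$ and
\[
F_i(v)=v^{d_i}+\sum_{e<d_i,\ e\notin\{d_1,\dots,d_n\}}F_{ie}\,v^e .
\]
In the expansion of $\sum_k(-1)^kt_k(v)F_i(p^{-k}v)$ at infinity, the coefficient of $v^e$ is $\prod_j(1-p^{d_j-e})F_{ie}$ plus terms involving only higher coefficients of $F_i$. Setting these coefficients to zero defines elements $F_{ie}\in\mathcal B$ recursively.

At a point above a generic $w$, Section 3 shows that the $F_i$ specialize to the echelon basis of the space of polynomial solutions. These points are dense and $\mathcal B$ is reduced. So the $F_i$ solve (\ref{diff}) over $\mathcal B$, and (\ref{cramer}) holds over $\mathcal B$. Expanding (\ref{cramer}) at infinity shows that the $F_{ie}$ generate $\mathcal B$. In other words, they embed $\Spec\mathcal B$ as a closed subvariety of $\Omega$.

By Step 1 the generic points lie in $Y$. Since $Y$ is irreducible and has the same dimension $l$, we conclude that
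\begin{equation}
\Spec\mathcal B=Y.\label{BY}
\end{equation}

\step{5. Proof of (I)}
Let $\mathfrak m$ be a point above $w=0$. By Step 1 its lattice orders are exactly $\mu+\delta$, so $\mathcal B_{\mathfrak m}$ is a regular local ring of dimension $l$. The elementary symmetric polynomials in $w$ form a regular sequence of length $l$ on $\mathcal M_{\mathfrak m}$. By the Auslander-Buchsbaum formula \cite{Ei}, $\mathcal M_{\mathfrak m}$ is therefore free over $\mathcal B_{\mathfrak m}$. Its rank is one, by Step 2 and the irreducibility of $Y$. Thus $\mathcal M_{\mathfrak m}$ is cyclic.

Consider the fibre $\mathcal M_0=\Hom(V_\nu,\mathcal W_0\otimes V_\mu)$, filtered by the subspaces of degree $\ge e$ in $w$. Each generator of $\mathcal B$ is its value at $w=0$ plus terms which raise the degree. By the naturality of (\ref{Theta}) in $X$, the algebra $\mathcal B$ acts on the associated graded space through the two-site transfer matrices with $X=\mathcal W_0$. This space is a direct sum of spaces $E^\nu_{\lambda'\mu}$, and $\lambda'=\lambda$ occurs.

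Let $\theta$ be a joint eigenvalue on $E^\nu_{\lambda\mu}$, with eigenspace $E_\theta$. It defines a point $\mathfrak m$ above $w=0$. This point determines $\lambda$, through $\tau_k(0)=\theta_{k0}$. The $\Theta_{kj}$ are self-adjoint, so they have no Jordan blocks. Hence every graded piece of $(\mathcal M_0)_{\mathfrak m}$ is a direct sum of copies of $E_\theta$, and $\mathcal B$ acts on it by scalars. The first nonzero graded piece is a quotient of $\mathcal M_{\mathfrak m}$, so it is cyclic. Therefore $\dim E_\theta=1$, which proves (I).

\step{6. End of the proof of (II)}
We prove a slightly stronger statement:

\medskip\noindent
$(*)$ {\it If $K\in Y$ has orders of vanishing $\lambda+\delta$ at $v=0$, then the functions (\ref{cramer}) have the form (\ref{tau}), with $\theta$ a joint eigenvalue on $E^\nu_{\lambda\mu}$.}

\medskip
By (\ref{BY}), $K$ is a point of $\Spec\mathcal B$, lying above some $w$. Since $W_n(v)=W_0(pv)$ and $W_0$ vanishes to order $|\lambda+\delta|$ at the origin, $\tau_n(0)=p^{l+n(n-1)/2}$. Comparing with (\ref{tn}) shows that all the $w_a$ vanish. By Step 5, $K$ then comes from an eigenvalue on some $E^\nu_{\lambda'\mu}$. The orders at the origin give $\lambda'=\lambda$, which proves $(*)$.

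If $\theta$ satisfies the condition in (II), Step 1 shows that its space of solutions satisfies the hypothesis of $(*)$. This proves (II).

\step{7. Proof of (III)}
Fix an LR tableau $T$. We construct a space $K$ as in $(*)$, for large $p$. Put $\eta=1/p$ and
\[
Z_i=\{i+\ct(\square):\ T(\square)=i\},\qquad Z=\{(i,r):r\in Z_i\}.
\]
Each $Z_i$ consists of $\nu_i-\lambda_i$ distinct positive integers. We look for a basis of the form
\begin{equation}
f_i(v)=v^{\lambda_i+n-i}\prod_{r\in Z_i}\big(1-(1+\varepsilon_{ir})\,p^rv\big),\label{ansatz}
\end{equation}
with small $\varepsilon_{ir}$. The degrees and the orders at the origin are then correct. The condition $K\in Y$ says that the matrix $(f_i(p^{-s}))$, $s=1,\dots,\mu_1+n$, lies in the variety $\mathcal X$ of matrices whose first $\mu_a+n-a$ columns have rank at most $n-a$, for every $a$.

Write $f_i(p^{-s})=p^{\,\omega_{is}}x_{is}(\varepsilon,\eta)$, where
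\begin{align*}
\omega_{is}&=-s(\lambda_i+n-i)+\sum_{r\in Z_i}\max(r-s,0),\\
x_{is}&=\prod_{r\in Z_i,\,r>s}(\eta^{r-s}-1-\varepsilon_{ir})\prod_{r\in Z_i,\,r\le s}\big(1-(1+\varepsilon_{ir})\eta^{s-r}\big).
\end{align*}
At $\eta=0$ we have $x_{is}=\pm1+O(\varepsilon)$ if $(i,s)\notin Z$, and $x_{is}=\pm\varepsilon_{is}(1+O(\varepsilon))$ if $(i,s)\in Z$.

For every integer $s$,
\begin{equation}
\omega_{is}-\omega_{i,s+1}=\lambda_i+n-i+\#\{r\in Z_i:r>s\}\quad\mbox{decreases strictly with } i.\label{monge}
\end{equation}
To compare $i$ and $i+1$, consider the boxes with entry $i+1$ and content $\ge s-i$. If there are none, the inequality follows from $\lambda_i\ge\lambda_{i+1}$. Otherwise let the leftmost one be in row $a$ and column $b$. These boxes are then all the boxes with entry $i+1$ in the columns $\ge b$. Every entry $i$ in those columns lies above row $a$, so its content exceeds $s-i$. The inequality now follows from (\ref{LR}).

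By (\ref{monge}), in every minor of the matrix $(p^{\,\omega_{is}}x_{is})$ the diagonal term carries strictly the highest power of $p$. We can therefore use the theorem of Knutson, Miller and Yong \cite{KMY}, in the Grassmannian case. It states that, for any term order selecting diagonal terms, the minors defining $\mathcal X$ are a Gr\"obner basis of its ideal. It also states that the initial scheme is the reduced union of the coordinate subspaces
\[
\{x_{is}=0\ \mbox{ for }(i,s)\in Z(T')\},
\]
where $T'$ runs over the semistandard tableaux of shape $\mu$ with entries at most $n$.

Hence the varieties $\{x:(\eta^{-\omega_{is}}x_{is})\in\mathcal X\}$ extend to a flat family over the $\eta$-line, whose fibre at $\eta=0$ is this union \cite[Ch.~15]{Ei}. The point $x(0,0)$ lies on the subspace for $T'=T$ and on no other. By flatness, near this point the family is defined by $|\mu|$ holomorphic equations $\varphi_{is}(x,\eta)=0$, $(i,s)\in Z$, with $\varphi_{is}(x,0)=x_{is}$.

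The Jacobian of $\varphi(x(\varepsilon,\eta),\eta)$ with respect to $\varepsilon$ at the origin is diagonal, with entries $\pm1$. The implicit function theorem gives a solution $\varepsilon=O(\eta)$. By $(*)$, it defines a joint eigenvalue $\theta(T)$ for all large $p$.

To compute it, set $v=-\rho\,p^{-s}$, with $\rho>0$ fixed and $s$ an integer. Then $f_i(p^{-j}v)$ is a nonzero constant times $p^{\,\omega_{i,s+j}}(1+O(\eta))$. By (\ref{monge}), both determinants in (\ref{cramer}) are dominated by their diagonal terms. So, up to a factor $1+O(\eta)$,
\[
\tau_k(v)\simeq\prod_{i\le k}\frac{f_i(p^{1-i}v)}{f_i(p^{-i}v)}\simeq p^{A_k}\prod_{T(\square)\le k}\frac{1-p^{\ct(\square)+1}v}{1-p^{\ct(\square)}v}=p^{A_k}\prod_{a=1}^k\frac{1-p^{b_a}v}{1-p^{1-a}v},
\]
where $A_k=\sum_{i\le k}(\lambda_i+n-i)$ and $b_a=T^k_a-a+1$. The $b_a$ decrease strictly. Choosing $s=b_j$ and using (\ref{tau}), we get
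\[
\sum_{i=0}^k\rho^{\,i}p^{-is}\theta_{ki}=p^{A_k+\sum_{a<j}(b_a-s)}\big[\rho^{\,j-1}+\rho^{\,j}+O(\eta)\big].
\]
Interpolating at $k+1$ values of $\rho$ isolates the coefficient of $\rho^{\,j}$. This gives (\ref{asym}) for $j\ge1$, and the case $j=0$ follows from (\ref{bdry}).

The exponents in (\ref{asym}) determine $T$. So for large $p$ we have found $\dim E^\nu_{\lambda\mu}$ distinct joint eigenvalues, that is, all of them. The operators depend continuously on $q$, and by (I) their joint eigenvalues never collide. The labelling therefore extends uniquely to all $q>1$, which proves (III).

\section*{Appendix B}
\setcounter{section}{2}\setcounter{equation}{0}

We give the explicit spectrum for $n=3$, $\lambda=\mu=(2,1,0)$ and $\nu=(3,2,1)$. This is the octet, which occurs twice in the product of two octets. The only interior eigenvalue is $\theta_{21}$. With $\sigma=p^2+1+p^{-2}$, formula (\ref{bdry}) gives
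\[
\theta_{11}=p^3\sigma,\qquad\theta_{22}=p^5\sigma,\qquad\theta_{31}=\theta_{32}=p^6\sigma.
\]
In (\ref{diff}) write $f(v)=\gamma(v)\sum_dF_dv^d$, where $\gamma$ is the power series with $\gamma(0)=1$ and $\gamma(v/p)=(1-v)\gamma(v)$. The equation becomes
\[
\sum_jP_j(d-j)\,F_{d-j}=0,\qquad P_j(d)=\sum_{k\geq j}(-1)^{k+j}\theta_{kj}\,p^{-kd}.
\]
Here $P_0(d)=(1-p^{4-d})(1-p^{2-d})(1-p^{-d})$. By (II) there is a solution with $F_0=1$. Since $P_0(2)=0$, the equations with $d=1,2$ require $P_1(0)P_1(1)=P_0(1)P_2(0)$, that is
\[
\big[\theta_{21}-(p^3+p^6)\sigma\big]\big[\theta_{21}-(p^4+p^5)\sigma\big]=-p^6\sigma\,(p-1)^3(p^3-1).
\]
By (I) there are two distinct eigenvalues, so they are the two roots:
\[
\theta_{21}^\pm=\frac{p\,(p^2+p+1)}{2}\Big[(p^2+1)(p^3+1)\pm(p-1)^3\sqrt{(p^2-p+1)(p^2+3p+1)}\,\Big].
\]
For large $p$ one finds $\theta^+_{21}\sim p^8$ and $\theta_{21}^-\sim p^7$. These are the values given by (\ref{asym}) for the two LR tableaux
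\[
T^+=\begin{array}{cc}1&2\\3&\end{array}\qquad\qquad T^-=\begin{array}{cc}1&3\\2&\end{array}
\]

\end{document}
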